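\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\strata}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\tx}{\widetilde x}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Relations on $\Mbar_{g,n}$ via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Janda proved by virtual localization that Pixton's generalized
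  Faber--Zagier relations hold in the Chow ring of $\Mbar_{g,n}$.
  We derive them instead from Mumford's formula for the Hodge bundle.
  The Chern classes of the Prym bundle of a double cover vanish above
  its rank, so they push forward to zero once enough branch points are
  forgotten.
  This forces an explicit graph sum to be a polynomial in a parameter
  $t$.
  Pixton's relations are the leading polar coefficients of the graph
  sum at $t = -2\sqrt{-1}$.
  No virtual classes and no classification of cohomological field
  theories are used.
\end{abstract}

\section{Introduction}

Let $\Mbar_{g,n}$ be the moduli space of stable $n$-pointed complex
curves of genus $g$.
Its tautological ring $R^*(\Mbar_{g,n})$, which goes back to Mumford
\cite{Mu83}, is a finite-dimensional subring of the rational Chow ring.
To describe it, let $\Gamma$ be a stable dual graph, write $g(v)$ and
$n(v)$ for the genus and the valence of a vertex $v$, and let
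\begin{equation*}
  \xi_\Gamma\colon \Mbar_\Gamma = \prod_v \Mbar_{g(v),n(v)} \to \Mbar_{g,n}
\end{equation*}
be the gluing map.
Each factor carries cotangent line classes $\psi_j$ and classes
$\kappa_m = \pi_*(\psi_{n(v)+1}^{m+1})$, where $\pi$ forgets an extra
marking.
The push-forwards under the $\xi_\Gamma$ of monomials in these classes
span $R^*(\Mbar_{g,n})$, see \cite[Appendix~A]{GrPa03}.
Regarded as formal symbols, they span the strata algebra
$\strata_{g,n}$.
A tautological relation is an element of the kernel of the natural map
$q\colon \strata_{g,n} \to R^*(\Mbar_{g,n})$.

Pixton \cite{Pi12P} proposed a family of relations built from the
Faber--Zagier series
\begin{equation*}
  A(z) = \sum_{k \ge 0} \frac{(6k)!}{(3k)!(2k)!} \Big(\frac{-z}{1728}\Big)^k,
  \quad
  B(z) = \sum_{k \ge 0} \frac{(6k)!}{(3k)!(2k)!} \frac{1+6k}{1-6k}
  \Big(\frac{-z}{1728}\Big)^k.
\end{equation*}
Put $H_0 = A$ and $H_1 = B$.
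Give each vertex $v$ of $\Gamma$ a variable $\zeta_v$ with
$\zeta_v^2 = 1$.
We write $\zeta_j$ for the variable at the vertex carrying the marking
$j$, and $\zeta', \zeta''$ and $\psi', \psi''$ for the variables and
cotangent line classes at the two ends of an edge $e$.
Set
\begin{align*}
  \kappa_v &= \sum_{k \ge 0} \frac 1{k!}\, \pi_*
  \prod_{j = n(v)+1}^{n(v)+k} \big(\psi_j - \psi_j A(\zeta_v\psi_j)\big), \\
  \Delta_e &= \frac{\zeta' + \zeta''
    - A(\zeta'\psi')\,\zeta'' B(\zeta''\psi'')
    - \zeta' B(\zeta'\psi')\,A(\zeta''\psi'')}{\psi' + \psi''}.
\end{align*}
Here $\pi$ forgets $k$ markings, and the push-forward is written in
$\kappa$-classes by Faber's formula (see Example~\ref{ex:kappa}).
For $a = (a_1, \dotsc, a_n) \in \{0,1\}^n$, let
$\cR^d_{g,a} \in \strata_{g,n}$ be the degree $d$ part of
\begin{equation}
  \label{eq:pixton}
  \sum_\Gamma \frac{2^{-h_1(\Gamma)}}{|\Aut(\Gamma)|}\, \xi_{\Gamma*}
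  \Big[\prod_v \kappa_v \prod_j \zeta_j^{a_j} H_{a_j}(\zeta_j\psi_j)
  \prod_e \Delta_e\Big]_{\prod_v \zeta_v^{g(v)-1}},
\end{equation}
where the brackets take the coefficient of the indicated
monomial.\footnote{These are the classes of \cite{Pi12P, PPZ15}, up to
  a rescaling of $z$, and the ones obtained in
  \cite[Section~3]{Ja17}.
  The factors $1/k!$ and $\zeta_j^{a_j}$ are missing from the displays
  in the introduction of the arXiv version of \cite{Ja17}, and have to
  be restored.
  For instance, without $\zeta_j^{a_j}$ the class
  $\cR^1_{0,(1,0,0,0)}$ would have integral $1/12$.}

The purpose of this paper is to give a short proof of the following
theorem.
\begin{thm}[Janda \cite{Ja13P, Ja17}]
  \label{thm:main}
  Suppose that $2g - 2 + n > 0$, $a \in \{0,1\}^n$, $d \ge 0$ and
  \begin{equation}
    \label{eq:ineq}
    3d > g - 1 + \sum_{j=1}^n a_j.
  \end{equation}
  Then $q(\cR^d_{g,a}) = 0$ in the Chow ring of $\Mbar_{g,n}$.
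\end{thm}

The Faber--Zagier relations on $M_g$ were established by Pandharipande
and Pixton \cite{PaPi13P}.
Pandharipande, Pixton and Zvonkine \cite{PPZ15} obtained
Theorem~\ref{thm:main} in cohomology from Witten's 3-spin class and
Teleman's classification \cite{Te12}.
Both of Janda's proofs in the Chow ring use virtual localization, the
first \cite{Ja13P} on spaces of stable quotients and the second
\cite{Ja17} on spaces of stable maps to $\PP^1$.
The second is the simplest earlier proof that we know of.
Most of its work lies in Givental's resummation \cite{Gi01a, Gi01b} of
the localization formula over trees of rational curves, and in the
identification of the resulting series by genus zero Gromov--Witten
theory and mirror symmetry.

We need none of these steps.
Our relations come from the rank of the Prym bundle on the space of
double covers.
Mumford's formula, which is also an input to \cite{Ja17}, expresses the
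Chern classes of this bundle directly as a sum over stable graphs.
We write down a deformation of the sum whose derivative in the
parameter $t$ adds a branch point and then forgets it.
A branch point raises the rank by $\frac 12$, and forgetting it lowers
the degree by $1$.
The deformed sum is therefore a polynomial in $t$.
Its individual terms are singular at $t = -2\ii$, where
$\ii = \sqrt{-1}$, and the leading singularities add up to
\eqref{eq:pixton}.
Apart from Mumford's formula, we quote only basic facts on
$\psi$-classes, $\kappa$-classes, boundary strata and admissible
covers, together with Laplace's method and Stirling's series.

Several of the ideas are borrowed.
The graph sum for the Prym bundle is a special case of Chiodo's formula
\cite{Ch08}, in the form given in \cite{JPPZ17}.
Clader \cite{Cl17} used the ranks of such bundles to produce relations,
and Clader and Janda \cite{ClJa18} deduced relations of this kind
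\emph{from} those of Pixton.
Janda \cite{Ja18}, who credits Zvonkine with the method of cancelling
poles, showed that the poles of a generically semisimple convergent
cohomological field theory along its discriminant always generate
Pixton's ideal.
Genlik and Janda \cite{GeJa26P} prove the analogous statement for
shifted Chiodo classes of roots of $\omega_{\log}^{-1}$, and take the
validity of the relations in the Chow ring from \cite{Ja17}.
So it is to be expected that Pixton's classes appear here.
The differential equation that we use, and its solution by integrals
with Stirling's series as initial value, follow Givental
\cite{Gi01a, Gi01b}.
Our limit is modelled on the one in \cite{Ja17}.
What we add is the observation that for double covers the whole
argument can be carried out in the Chow ring by a direct computation
with $2 \times 2$ matrices, with no reconstruction or comparison
theorem.

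\subsection*{Plan of the paper}

Section~\ref{sec:graph} attaches a graph sum to a matrix of power
series and computes its push-forward under a forgetful map.
In Section~\ref{sec:prym} we identify one such sum with the Chern class
of the Prym bundle, and in Section~\ref{sec:deform} we deform it.
Section~\ref{sec:limit} computes the limit $t \to -2\ii$, and
Theorem~\ref{thm:main} follows in Section~\ref{sec:rels}.

For completeness, the appendix derives the required case of Chiodo's
formula from Mumford's.

\section{Graph sums}
\label{sec:graph}

\subsection{Definitions}

From now on we work in the finite-dimensional vector spaces
$R^*(\Mbar_{g,n}) \otimes \CC$.
For a power series $f(z) = f(0)\exp(\sum_{m \ge 1} c_m z^m)$ with
$f(0) \neq 0$, put
\begin{equation*}
  K(f) = f(0)^{-\kappa_0} \exp\Big(-\sum_{m \ge 1} c_m\kappa_m\Big),
  \qquad \kappa_0 = 2g - 2 + n.
\end{equation*}

Let $F(z) = (f_a^\zeta(z))$ be a matrix over $\CC[\![z]\!]$ with rows
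indexed by $\zeta = \pm 1$ and columns indexed by $a = 0, 1$.
Assume that $f_0^\zeta(0) \neq 0$ for both $\zeta$, and that $F$
satisfies the \emph{symplectic condition}
\begin{equation}
  \label{eq:sympl}
  F(z)F(-z)^\top = \Id.
\end{equation}
Then
\begin{equation*}
  E(z,w) = \frac{\Id - F(z)F(w)^\top}{z + w}
\end{equation*}
is a matrix of power series with $E(z,w)^\top = E(w,z)$.
For a polynomial $u = \alpha_0 + \alpha_1 x$, write
$F^\zeta[u] = \alpha_0 f_0^\zeta + \alpha_1 f_1^\zeta$.

\begin{defi}
  The \emph{graph sum} of $F$ is the system of multilinear forms on
  $\CC \oplus \CC x$ for which $\Omega_{g,n}(u_1, \dotsc, u_n)$ equals
  \begin{equation*}
    \sum_\Gamma \frac 1{|\Aut(\Gamma)|} \sum_{\zeta}
    \xi_{\Gamma*}\Big(\prod_v K(f_0^{\zeta_v})
    \prod_j F^{\zeta_j}[u_j](\psi_j)
    \prod_e E^{\zeta'\zeta''}(\psi',\psi'')\Big).
  \end{equation*}
  The inner sum is over all choices of signs $\zeta_v = \pm 1$ at the
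  vertices.
\end{defi}
This is Givental's $R$-matrix action \cite{PPZ15} written in
coordinates, with $F$ in the role of $R^{-1}$.
We use nothing about it beyond the definition.

\subsection{Examples}

\begin{ex}
  \label{ex:kappa}
  Pixton's vertex term is $\kappa_v = K(A(\zeta_v z))$.
  Indeed, Faber's formula \cite{ArCo96} reads
  \begin{equation*}
    \pi_*\prod_{j=1}^k \psi_{n+j}^{m_j+1}
    = \sum_{\sigma \in \mathfrak S_k}\ \prod_{\text{cycles $c$ of $\sigma$}}
    \kappa_{\sum_{j \in c} m_j}.
  \end{equation*}
  By the exponential formula for permutations, $\log\kappa_v$ is then
  obtained by substituting $z^m \mapsto \kappa_m$ in
  $\sum_{l \ge 1} (1 - A(\zeta_v z))^l/l = -\log A(\zeta_v z)$.
\end{ex}

\begin{ex}
  \label{ex:stirling}
  Let $B_{2k}$ be the Bernoulli numbers, and put
  \begin{equation*}
    \beta(z) = \sum_{k \ge 1} \frac{B_{2k}\, z^{2k-1}}{2k(2k-1)},
    \qquad S_0(z) = e^{\beta(2z)},
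    \qquad S_1(z) = e^{\beta(z) - \beta(2z)}.
  \end{equation*}
  Since $\beta$ is odd, the matrix with entries
  \begin{equation}
    \label{eq:initial}
    f_a^\zeta(z) = \zeta^a S_a(z)/\sqrt 2
  \end{equation}
  satisfies \eqref{eq:sympl}.
  We denote its graph sum by $\Omega^0$.
\end{ex}

\subsection{Forgetting a marking}

Let the coefficients of $F$ depend holomorphically on a parameter $t$,
and denote $\partial/\partial t$ by a dot.
The next statement is familiar from Givental--Teleman theory.
Its direct proof is valid in the Chow ring.

\begin{proposition}
  \label{prop:flow}
  Suppose that
  \begin{equation}
    \label{eq:ode}
    z\dot F = PF - FM, \qquad P = \diag(p_+, p_-), \qquad
    M = \begin{pmatrix} 0 & 1 \\ 1 & -t \end{pmatrix},
  \end{equation}
  for some functions $p_\pm$ of $t$.
  Then, for $u_1, \dotsc, u_n$ independent of $t$,
  \begin{equation*}
    \dot\Omega_{g,n}(u_1, \dotsc, u_n)
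    = \pi_*\Omega_{g,n+1}(u_1, \dotsc, u_n, x).
  \end{equation*}
\end{proposition}
\begin{proof}
  For a formal power series $Q$, write $\nabla_z Q = (Q - Q|_{z=0})/z$.
  We first differentiate the three kinds of factors in the graph sum.

  \emph{Legs.}
  Setting $z = 0$ in \eqref{eq:sympl} and \eqref{eq:ode} gives
  $M = F(0)^\top PF(0)$.
  Hence $F(z)M = (\Id - zE(z,0))PF(0)$, and \eqref{eq:ode} becomes
  \begin{equation}
    \label{eq:leg}
    \dot F = P\,\nabla_z F + E(z,0)PF(0).
  \end{equation}

  \emph{Edges.}
  Let $N = F(z)F(w)^\top = \Id - (z+w)E$.
  Since $M$ is symmetric,
  \begin{equation*}
    zw\dot N = wPN + zNP - (z+w)F(z)MF(w)^\top.
  \end{equation*}
  Here $F(z)MF(w)^\top = (\Id - zE(z,0))P(\Id - wE(0,w))$.
  Dividing by $-zw(z+w)$, we get
  \begin{equation}
    \label{eq:edge}
    \dot E = P\,\nabla_z E + (\nabla_w E)P + E(z,0)PE(0,w).
  \end{equation}

  \emph{Vertices.}
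  Fix a sign $\zeta$ and drop it from the notation.
  Write locally $\log f_0 = \sum_{m \ge 0} c_m z^m$, so that
  $K = K(f_0)$ has derivative
  $\dot K = -K\sum_{m \ge 0} \dot c_m\kappa_m$.
  The first column of \eqref{eq:ode} says that
  \begin{equation}
    \label{eq:ratio}
    f_1/f_0 = p - \sum_{m \ge 0} \dot c_m z^{m+1}.
  \end{equation}
  For $\pi\colon \Mbar_{h,r+1} \to \Mbar_{h,r}$ and a power series $Q$
  in $\psi_1, \dotsc, \psi_r$, we have the standard identities
  \cite{ArCo96}
  \begin{equation*}
    \kappa_m = \pi^*\kappa_m + \psi_{r+1}^m, \qquad
    \pi_*(\psi_{r+1}^{m+1} Q) = \kappa_m Q, \qquad
    \pi_* Q = \sum_{l=1}^r \nabla_{\psi_l} Q,
  \end{equation*}
  where $m \ge 0$.
  The first gives $K = \pi^*K/f_0(\psi_{r+1})$.
  The other two, together with \eqref{eq:ratio}, then give
  \begin{equation}
    \label{eq:vertex}
    \pi_*\big(K f_1(\psi_{r+1})\, Q\big)
    = \dot K Q + pK \sum_{l=1}^r \nabla_{\psi_l} Q.
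  \end{equation}

  A stable graph with $n+1$ legs is the same thing as a stable graph
  $\Gamma$ with $n$ legs together with a chosen vertex, leg or edge.
  The last leg is attached to the chosen vertex, or to a new trivalent
  vertex of genus zero inserted in the chosen leg or edge.
  The automorphism group of the larger graph is the stabilizer of the
  choice in $\Aut(\Gamma)$.
  We may therefore compute $\pi_*\Omega_{g,n+1}(u_1, \dotsc, u_n, x)$
  by summing over all $\Gamma$, with weight $1/|\Aut(\Gamma)|$, and
  over all choices.

  By \eqref{eq:vertex}, the choices of a vertex produce the derivatives
  of the vertex factors and, at every leg and edge, the terms of
  \eqref{eq:leg} and \eqref{eq:edge} that contain $\nabla$.
  A new trivalent vertex has moduli space a point, so its
  $\psi$-classes vanish.
  If its sign is $\zeta$, then together with the last leg it
  contributes $f_1^\zeta(0)/f_0^\zeta(0) = p_\zeta$.
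  After summing over $\zeta$, the choice of a leg thus produces the
  last term of \eqref{eq:leg}, and the choice of an edge the last term
  of \eqref{eq:edge}.
  By the Leibniz rule, the total is
  $\dot\Omega_{g,n}(u_1, \dotsc, u_n)$.
\end{proof}

\section{Double covers}

\subsection{The Prym bundle}
\label{sec:prym}

Let $a \in \{0,1\}^n$ with $|a| := \sum_j a_j > 0$.
Let $\cH$ be the stack of admissible $\ZZ/2$-covers $D \to C$ of stable
$n$-pointed curves of genus $g$ whose smooth branch points are the
markings with $a_j = 1$.
It is empty if $|a|$ is odd.
By \cite{ACV03}, it is a smooth Deligne--Mumford stack, and
$\epsilon\colon \cH \to \Mbar_{g,n}$ is flat, proper and quasi-finite.
The curve $D$ is connected of genus $2g - 1 + |a|/2$, and the covering
involution splits its dual Hodge bundle as
\begin{equation*}
  \EE_D^\vee = \EE_C^\vee \oplus V, \qquad
  \operatorname{rank} V = g - 1 + \frac{|a|}2.
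\end{equation*}
We call $V$ the Prym bundle.
Applying Mumford's formula to $D$ and to $C$ gives the following known
identity \cite{Ch08, JPPZ17}, whose proof is in the appendix.

\begin{proposition}
  \label{prop:prym}
  For $|a| > 0$, the graph sum of Example~\ref{ex:stirling} satisfies
  \begin{equation*}
    \Omega^0_{g,n}(x^{a_1}, \dotsc, x^{a_n})
    = 2^{1-g}\, \epsilon_*\sum_{m \ge 0} 2^m c_m(V).
  \end{equation*}
  In particular, it vanishes in degrees greater than $g - 1 + |a|/2$.
\end{proposition}

\subsection{The deformation}
\label{sec:deform}

We now solve \eqref{eq:ode} with initial value \eqref{eq:initial}.
On the disc $|t| < 2$, define holomorphic functions
\begin{equation*}
  s = \sqrt{1 + t^2/4}, \qquad p_\zeta = \zeta s - t/2, \qquad
  \delta_\zeta = 1 + p_\zeta^2 = 2\zeta s p_\zeta.
\end{equation*}
The $p_\pm$ are the roots of $x^2 + tx - 1$, and none of these
functions vanishes on the disc.
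We choose the square roots $s$ and $\delta_\zeta^{1/2}$ to be positive
for real $t$.

Let $\langle\ \rangle$ be the formal Gaussian average in a variable
$y$, given by $\langle y^{2m}\rangle = (2m-1)!!\,\tau^m$ and
$\langle y^{2m+1}\rangle = 0$.
With $p = p_\zeta$ and $\delta = \delta_\zeta$, put
\begin{equation}
  \label{eq:F}
  f_a^\zeta(z) = \delta^{-1/2}
  \bigg\langle \frac{(p + p\delta y)^a}{1 + \delta y}
  \exp\Big(\frac 1\tau \sum_{k \ge 3} \frac{(-\delta)^{k-3} y^k}k\Big)
  \bigg\rangle\bigg|_{\tau = z/\delta^3}.
\end{equation}
A term with $l$ factors $1/\tau$ has degree at least $3l$ in $y$.
So the average is a well-defined element of $\QQ[p][\![\tau]\!]$ with
constant term $p^a$.
In particular, the coefficients of $f_a^\zeta$ are holomorphic on the
disc, and $f_0^\zeta(0) \neq 0$.

\begin{proposition}
  \label{prop:F}
  The matrix $F$ defined by \eqref{eq:F} satisfies \eqref{eq:sympl} and
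  \eqref{eq:ode}, and it equals \eqref{eq:initial} at $t = 0$.
\end{proposition}
\begin{proof}
  By analyticity we may take $t$ to be real.
  The function $W(x) = x^2/2 + tx - \log|x|$ is strictly convex on the
  half-line $\zeta x > 0$, with minimum at $p = p_\zeta$.
  For $z > 0$ and $a = 0, 1, 2$, consider
  \begin{equation*}
    I_a = \frac 1{\sqrt{2\pi z}} \int_{\zeta x > 0}
    x^a\, e^{(W(p) - W(x))/z}\, \frac{\mathrm dx}{|x|}.
  \end{equation*}
  Under the substitution $x = p + p\delta y$, we have near $y = 0$
  \begin{equation*}
    W(x) - W(p) = \frac{(p\delta y)^2}2 + \delta y - \log(1 + \delta y)
    = \delta^3\Big(\frac{y^2}2 - \sum_{k \ge 3} \frac{(-\delta)^{k-3} y^k}k\Big).
  \end{equation*}
  By Laplace's method, \eqref{eq:F} is thus the asymptotic expansion of
  $I_a$ as $z \to 0$, locally uniformly in $t$.

  Since $W'(p) = 0$, the critical value $W(p)$ has $t$-derivative $p$.
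  Hence $z\dot I_a = pI_a - I_{a+1}$ for $a = 0, 1$.
  The integral of $W'e^{-W/z}$ over the half-line vanishes, which gives
  $I_2 = I_0 - tI_1$.
  So the integrals satisfy \eqref{eq:ode}.
  Integrating this equation over an interval in $t$ and comparing
  expansions, we see that $F$ does too.

  At $t = 0$ we have $p = \zeta$.
  With $r = 1/(2z)$, taking $rx^2$ as the variable of integration gives
  \begin{equation*}
    I_a = \frac{\zeta^a}{\sqrt 2} \cdot
    \frac{\Gamma(r + a/2)}{\sqrt{2\pi}\, r^{r + (a-1)/2} e^{-r}}.
  \end{equation*}
  For $a = 0$, the second fraction has expansion
  $e^{\beta(1/r)} = S_0(z)$ by Stirling's series.
  For $a = 1$ it then has expansion $S_1(z)$, because
  $\Gamma(r + \frac 12) = 2^{1-2r}\sqrt\pi\,\Gamma(2r)/\Gamma(r)$.
  This is \eqref{eq:initial}.

  Finally, $Q = F(z)F(-z)^\top - \Id$ vanishes at $t = 0$, and
  \eqref{eq:ode} gives $z\dot Q = PQ - QP$.
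  By induction all $t$-derivatives of $Q$ vanish at $t = 0$, so
  $Q = 0$.
\end{proof}

Let $\Omega^t$ be the graph sum of $F$.

\begin{proposition}
  \label{prop:poly}
  For every $a \in \{0,1\}^n$, the class
  $\Omega^t_{g,n}(x^{a_1}, \dotsc, x^{a_n})$ is a polynomial in $t$.
\end{proposition}
\begin{proof}
  The class is holomorphic on the disc.
  By Propositions~\ref{prop:flow} and~\ref{prop:F}, its $k$th
  derivative at $t = 0$ is the push-forward of
  $\Omega^0_{g,n+k}(x^{a_1}, \dotsc, x^{a_n}, x, \dotsc, x)$ to
  $\Mbar_{g,n}$.
  For $k \ge 1$, Proposition~\ref{prop:prym} shows that this
  push-forward vanishes in degrees greater than $g - 1 + (n+k)/2 - k$.
  It is therefore zero for $k > 2g - 2 + n$.
\end{proof}

\subsection{Limit}
\label{sec:limit}

Let $t$ tend to $-2\ii$ inside the disc.
Then $s \to 0$, $p_\zeta \to \ii$ and $\delta_\zeta \to 0$.
Put
\begin{equation*}
  \tx = x + t/2, \qquad \mu = \ii s^3/3,
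\end{equation*}
and write $[\ ]_d$ for the part of degree $d$.

\begin{proposition}
  \label{prop:limit}
  For every $a \in \{0,1\}^n$ and $d \ge 0$,
  \begin{equation*}
    \lim_{t \to -2\ii}\ \mu^d (\ii s)^{1-g} s^{-|a|}
    \big[\Omega^t_{g,n}(\tx^{a_1}, \dotsc, \tx^{a_n})\big]_d
    = 2^g\, q(\cR^d_{g,a}).
  \end{equation*}
\end{proposition}
\begin{proof}
  Multiplying the degree $d$ part by $\mu^d$ for all $d$ amounts to
  replacing each $\psi$ by $\mu\psi$ and each $\kappa_m$ by
  $\mu^m\kappa_m$, and giving each edge a factor $\mu$.
  We study the rescaled factors one at a time.
  Limits of power series are taken coefficientwise.

  \emph{Legs.}
  For $a = 0, 1$, put
  $h_a^\zeta(z) = \delta_\zeta^{1/2} s^{-a} F^\zeta[\tx^a](\mu z)$.
  Since $p + p\delta y + t/2 = \zeta s(1 + 2p^2y)$, formula
  \eqref{eq:F} gives
  \begin{equation*}
    h_a^\zeta(z) = \zeta^a
    \bigg\langle \frac{(1 + 2p^2y)^a}{1 + \delta y}
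    \exp\Big(\frac 1\tau \sum_{k \ge 3} \frac{(-\delta)^{k-3} y^k}k\Big)
    \bigg\rangle\bigg|_{\tau = \ii\zeta z/(24p^3)}.
  \end{equation*}
  This tends to $\zeta^a\langle (1 - 2y)^a e^{y^3/(3\tau)}\rangle$ at
  $\tau = -\zeta z/24$.
  The coefficients of $\tau^k$ in $\langle e^{y^3/(3\tau)}\rangle$ and
  $\langle y e^{y^3/(3\tau)}\rangle$ are
  \begin{equation*}
    \gamma_k = \frac{(6k-1)!!}{9^k(2k)!} = \frac{(6k)!}{(3k)!(2k)!\,72^k}
    \qquad\text{and}\qquad \frac{6k}{6k-1}\gamma_k.
  \end{equation*}
  As $72 \cdot 24 = 1728$ and
  $1 - \frac{12k}{6k-1} = \frac{1+6k}{1-6k}$, we obtain
  \begin{equation}
    \label{eq:leglimit}
    h_a^\zeta(z) \to \zeta^a H_a(\zeta z).
  \end{equation}

  \emph{Edges.}
  Abbreviate $h_a' = h_a^{\zeta'}(z)$ and $h_a'' = h_a^{\zeta''}(w)$.
  We have $\delta^{1/2} f_0(\mu z) = h_0$ and
  $\delta^{1/2} f_1(\mu z) = sh_1 - \frac t2 h_0$.
  Moreover, the $(\zeta',\zeta'')$ entry of $\diag(\delta_+,\delta_-)$
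  is $(\zeta' + \zeta'')sp_{\zeta'}$.
  Using $1 + t^2/4 = s^2$, we find
  \begin{align*}
    \widetilde E^{\zeta'\zeta''}(z,w)
    &:= \frac\mu{\ii s}\, \delta_{\zeta'}^{1/2}\delta_{\zeta''}^{1/2}\,
    E^{\zeta'\zeta''}(\mu z, \mu w) \\
    &\phantom{:}= \frac{(\zeta' + \zeta'')p_{\zeta'}
      + \frac t2 (h_0'h_1'' + h_1'h_0'')
      - s(h_0'h_0'' + h_1'h_1'')}{\ii(z + w)}.
  \end{align*}
  Division by $z + w$ commutes with coefficientwise limits.
  Since $p_{\zeta'} \to \ii$ and $t/2 \to -\ii$, it follows from
  \eqref{eq:leglimit} that
  $\widetilde E^{\zeta'\zeta''}(\psi',\psi'') \to \Delta_e$.

  \emph{Vertices.}
  The rescaled factor at a vertex $v$ of sign $\zeta$ is
  \begin{equation*}
    K(f_0^\zeta(\mu z)) = \delta_\zeta^{g(v)-1}\,
    (\delta_\zeta^{1/2})^{n(v)}\, K(h_0^\zeta).
  \end{equation*}
  By \eqref{eq:leglimit} and Example~\ref{ex:kappa}, we have
  $K(h_0^\zeta) \to \kappa_v$.

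  Now move one factor $\delta_\zeta^{1/2}$ from each vertex to each of
  its half-edges.
  The number of edges of $\Gamma$ is $g - 1 - \sum_v (g(v) - 1)$.
  Hence the expression in the proposition is the degree $d$ part of
  \begin{equation*}
    \sum_\Gamma \frac 1{|\Aut(\Gamma)|} \sum_\zeta \xi_{\Gamma*}\Big(
    \prod_v \Big(\frac{\delta_{\zeta_v}}{\ii s}\Big)^{g(v)-1} K(h_0^{\zeta_v})
    \prod_j h_{a_j}^{\zeta_j}(\psi_j)
    \prod_e \widetilde E^{\zeta'\zeta''}(\psi',\psi'')\Big).
  \end{equation*}
  Here $\delta_\zeta/(\ii s) \to 2\zeta$.
  Summing over the signs against $\prod_v (2\zeta_v)^{g(v)-1}$ extracts
  the coefficient of $\prod_v \zeta_v^{g(v)-1}$ and multiplies it by
  $\prod_v 2^{g(v)} = 2^{g - h_1(\Gamma)}$.
  The limit is therefore $2^g$ times \eqref{eq:pixton}.
\end{proof}

\subsection{Relations}
\label{sec:rels}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:poly} and multilinearity,
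  $\Omega^t_{g,n}(\tx^{a_1}, \dotsc, \tx^{a_n})$ is a polynomial in
  $t$, so it stays bounded as $t \to -2\ii$.
  The factor in front of it in Proposition~\ref{prop:limit} is a
  constant multiple of
  \begin{equation*}
    s^{3d - (g-1) - |a|},
  \end{equation*}
  which tends to zero by \eqref{eq:ineq}.
  Thus $q(\cR^d_{g,a})$ vanishes in $R^*(\Mbar_{g,n}) \otimes \CC$, and
  hence in $R^*(\Mbar_{g,n})$.
\end{proof}

\appendix

\section{Chern classes of the Prym bundle (after Mumford and Chiodo)}

We prove Proposition~\ref{prop:prym}.
It is the case of square roots of a computation made for roots of any
order in \cite{Ch08} and \cite[Section~1]{JPPZ17}.

\subsection{Mumford's formula}

Let $\iota_k\colon Z_k \to \Mbar_{g,n}$ be the stack of stable curves
with an ordered $k$-tuple of distinct nodes.
The normal bundle of $\iota_1$ has first Chern class
$\nu = -\psi' - \psi''$.
For a series $b(z) = \sum_{m \ge 1} b_m z^m$, write
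$b(\kappa) = \sum_m b_m\kappa_m$.
In terms of $\log c = \sum_{m \ge 1} (-1)^{m-1}(m-1)!\,\mathrm{ch}_m$,
Mumford's formula \cite{Mu83} for the Hodge bundle is the identity
\begin{equation}
  \label{eq:mumford}
  \log c(\EE^\vee) = -\beta(\kappa) + \sum_j \beta(\psi_j)
  + \iota_{1*}\frac{\beta(\psi') + \beta(\psi'')}\nu
\end{equation}
in the rational Chow ring.
See \cite[Section~1.1]{Ch08} for the version with markings.

From now on, $\iota_k\colon Z_k \to \cH$ denotes the base change along
the flat map $\epsilon$, and $\psi$- and $\kappa$-classes are pulled
back from $\Mbar_{g,n}$.
We apply \eqref{eq:mumford} to the stable curve $D$, marked by the
preimages of the markings of $C$.
These can be ordered on a finite \'etale cover of $\cH$, which suffices
with rational coefficients.
The terms are as follows.
\begin{itemize}
\item The log canonical bundle of $D$ is pulled back from $C$, so the
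  $\kappa$-term is $-2\beta(\kappa)$.
\item An unbranched marking or node of $C$ has two preimages with the
  same cotangent lines, so its term is doubled.
\item A branched marking has one preimage, with cotangent line class
  $\psi_j/2$.
  Its term is $\beta(\psi_j/2)$.
\item A branched node has one preimage, with cotangent line classes
  $\psi'/2$ and $\psi''/2$.
  If $\lambda$ is the local coordinate on $\cH$ that smooths this node
  of $D$, then $\lambda^2$ smooths the node of $C$.
  The locus $\lambda = 0$ therefore has half the fundamental class of
  the corresponding part of $Z_1$.
  This cancels the halving of $\nu$, and the term is
  $(\beta(\psi'/2) + \beta(\psi''/2))/\nu$.
\end{itemize}
Subtracting \eqref{eq:mumford} for $C$ leaves the series $\beta(z)$ in
the first two cases and $\beta(z/2) - \beta(z)$ in the last two.
After multiplying the degree $m$ part by $2^m$, we get
\begin{equation}
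  \label{eq:logc}
  \log\sum_m 2^m c_m(V)
  = -(\log S_0)(\kappa) + \sum_j \log S_{a_j}(\psi_j) + \iota_{1*}\theta,
\end{equation}
where
\begin{equation*}
  \theta = \frac{\log S_{a_e}(\psi') + \log S_{a_e}(\psi'')}\nu,
\end{equation*}
and $a_e$ is $1$ at a branched node and $0$ at an unbranched one.

\subsection{Exponentiation}

Let $\theta_l$ and $\nu_l$ be the classes on $Z_k$ belonging to the
$l$th node.
The fiber product $Z_k \times_\cH Z_1$ is the disjoint union of
$Z_{k+1}$ and of $k$ copies of $Z_k$.
The excess intersection formula, as in \cite[Appendix~A]{GrPa03}, gives
\begin{equation*}
  \iota_{k*}(\alpha) \cdot \iota_{1*}\theta
  = \iota_{k+1*}(\alpha\,\theta_{k+1})
  + \iota_{k*}\Big(\alpha\sum_{l=1}^k \nu_l\theta_l\Big)
\end{equation*}
for any polynomial $\alpha$ in the $\theta_l$ and $\nu_l$.
By induction, $(\iota_{1*}\theta)^m$ is a sum over the set partitions
of $\{1, \dotsc, m\}$, in which a block of size $b$ contributes a node
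carrying $\nu^{b-1}\theta^b$.
Therefore
\begin{equation}
  \label{eq:exp}
  \exp(\iota_{1*}\theta) = \sum_{k \ge 0} \frac 1{k!}\,
  \iota_{k*}\prod_{l=1}^k \frac{e^{\nu_l\theta_l} - 1}{\nu_l}.
\end{equation}
The $k$th term is a sum over the graphs $\Gamma$ with $k$ edges, with
weights $1/|\Aut(\Gamma)|$, of push-forwards from
$\Mbar_\Gamma \times_{\Mbar_{g,n}} \cH$.

\subsection{Push-forward}

The stack $\Mbar_\Gamma \times_{\Mbar_{g,n}} \cH$ splits into open and
closed pieces according to the labels $a_e \in \{0,1\}$ of the edges.
Call a labelling \emph{even} if, at every vertex, the labels $a_j$ and
$a_e$ of the half-edges have even sum.
Only even labellings occur.
There are none if $|a|$ is odd, and $2^{h_1(\Gamma)}$ if $|a|$ is even.

Suppose that $|a|$ is even.
By flatness, the degree of a piece over $\Mbar_\Gamma$ can be computed
on a nearby smooth curve $C$, where $a_e$ becomes the monodromy around
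the vanishing cycle of $e$.
The double covers of $C$ with the given branch points form a torsor
under $H^1(C, \ZZ/2)$, and each has two automorphisms.
The vanishing cycles span a subspace of dimension $h_1(\Gamma)$ in
$H_1(C, \ZZ/2)$.
So all $2^{h_1(\Gamma)}$ even labellings occur, each with degree
$2^{2g - 1 - h_1(\Gamma)}$.

For either parity of $|a|$, we conclude from \eqref{eq:logc},
\eqref{eq:exp} and the projection formula that
$2^{1-g}\epsilon_*\sum_m 2^m c_m(V)$ equals
\begin{equation}
  \label{eq:chiodo}
  \sum_\Gamma \sum_{(a_e)\text{ even}} \frac{2^{g - h_1(\Gamma)}}{|\Aut(\Gamma)|}\,
  \xi_{\Gamma*}\Big(\prod_v K(S_0) \prod_j S_{a_j}(\psi_j)
  \prod_e \frac{1 - S_{a_e}(\psi')S_{a_e}(\psi'')}{\psi' + \psi''}\Big).
\end{equation}

On the other hand, the matrix \eqref{eq:initial} has vertex factor
$2^{g(v) - 1 + n(v)/2} K(S_0)$ and edge factor
\begin{equation*}
  E^{\zeta'\zeta''}(z,w) = \frac 12 \sum_{a_e = 0}^1 (\zeta'\zeta'')^{a_e}\,
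  \frac{1 - S_{a_e}(z)S_{a_e}(w)}{z + w}.
\end{equation*}
The legs and edges supply a factor $2^{-1/2}$ for each half-edge.
The sum over the signs selects the even labellings and supplies a
factor $2$ for each vertex.
The total power of $2$ is $\prod_v 2^{g(v)} = 2^{g - h_1(\Gamma)}$, so
$\Omega^0_{g,n}(x^{a_1}, \dotsc, x^{a_n})$ also equals
\eqref{eq:chiodo}.
This proves Proposition~\ref{prop:prym}. \qed

\end{document}
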